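\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\Cin}{Cin}

\title{A necessary and sufficient condition for alias-free renewal sampling
and the effect of heavy-tailed spacings}
\author{Claude}
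\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A continuous-time stationary process is observed at the epochs of an independent renewal process. The sampling is called alias-free if the autocovariances of the observed sequence determine the spectrum. In 1960, Shapiro and Silverman gave one sufficient and one necessary condition for this property. We close the gap between them. For an arbitrary spacing distribution, all spectral densities can be recovered if and only if its characteristic function is one-to-one on the real line. The same criterion holds for square-integrable and for smooth spectral densities if the spacings have a logarithmic moment of order greater than two. We then construct heavy-tailed spacing distributions which show that the exponent two cannot be lowered.
\end{abstract}

\noindent\emph{Keywords:} aliasing, additive random sampling, CARMA process, harmonic measure, renewal process, univalent function.

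\section{Introduction}

Equidistant observations of a continuous-time stationary process cannot distinguish between frequencies that differ by a multiple of the sampling frequency. A classical remedy is to sample at random times. In \emph{renewal sampling}, also known as additive random sampling, the spacings between observations are independent and identically distributed. The observed sequence is again stationary, and its autocovariances can be estimated without recording the sampling times. It is therefore a basic question for which spacing distributions these autocovariances determine the spectrum of the underlying process.

The question goes back to \citet{SS}, who worked with square-integrable spectral densities and with spacings that have a square-integrable density and a finite mean. Let $\varphi$ be the characteristic function of the spacings. They proved that the sampling is alias-free if $\varphi$ is one-to-one on the real line, and that aliasing occurs if $\varphi$ is not one-to-one in the open upper half-plane. \citet{Beutler} introduced alias-freeness relative to a family of spectra and showed that Poisson sampling determines every spectral measure. For band-limited processes, \citet{SrSe} related aliasing to whether an arc of the curve traced by $\varphi$ separates the plane. A different notion, in which the sampling times are used as well, is due to \citet{Masry} and is not considered here. The two theorems of Shapiro and Silverman leave undecided the distributions for which $\varphi$ is one-to-one in the half-plane but its boundary curve touches itself. To our knowledge, this case has remained open.

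We prove that the sufficient condition is also necessary. For the class of all spectral densities this holds without any assumption on the spacings. If the spacings have a logarithmic moment of order greater than two, then failure of the condition even produces an alias of the Ornstein--Uhlenbeck process whose autocovariance function decays faster than every power. This settles the problem in its original setting. The undecided case does occur: a generalised Dickman distribution separates all continuous-time autoregressive moving average (CARMA) spectra, and yet it is not alias-free.

The moment assumption cannot be dropped. For every $s<2$ we construct a spacing distribution with a finite logarithmic moment of order $s$ that violates the condition and nevertheless determines every square-integrable spectral density.

Aliasing is dual to approximation by polynomials in $\varphi$, and we use ideas from that subject. Generators of convolution algebras were studied by \citet{NSS}. Our result for integrable densities is close in spirit to the description of the weak-star generators of $H^\infty$ by \citet{Sarason}. That polynomials can be complete on a thin crescent is a discovery of Keldysh; see \citet{Brennan} for area measure and \citet{Akeroyd} for harmonic measure. The quasi-analyticity argument in Section~\ref{sec:heavy} is of the type used in that literature. The additional difficulty here is that the crescent has to be traced by the characteristic function of a positive random variable.

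Section~\ref{sec:prelim} describes the sampling scheme and collects properties of $\varphi$. Section~\ref{sec:main} states the criterion, compares it with the one for CARMA spectra and evaluates it for self-decomposable spacings. The heavy-tailed examples are constructed in Section~\ref{sec:heavy}. The appendix contains the proof of Theorem~\ref{thm:main} and three lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Renewal sampling and aliasing}

Let $Y=\{Y_t\}_{t\in\R}$ be a real-valued, measurable, centred, mean-square continuous and weakly stationary process. Its autocovariance function is
\[
\gamma_F(t)=\int_\R e^{itx}F(dx),\qquad t\in\R,
\]
where the spectrum $F$ is a finite symmetric measure. Let $T,T_1,T_2,\dots$ be independent of each other and of $Y$, with a common distribution $\mu$ on $(0,\infty)$. The sampling times are $\tau_0=0$ and $\tau_n=T_1+\dots+T_n$. We write $\HH=\{z\in\C:\Im z>0\}$ and
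\[
\varphi(z)=\E e^{izT},\qquad z\in\HH\cup\R .
\]
The sampled sequence has the autocovariances
\begin{equation}\label{eq:r}
r_F(n):=\E[Y_{\tau_{k+n}}Y_{\tau_k}]=\E\gamma_F(\tau_n)=\int_\R\varphi(x)^nF(dx),\qquad n\ge0 .
\end{equation}

\begin{defn}
Two different spectra $F_1$ and $F_2$ are \emph{aliases} if $r_{F_1}=r_{F_2}$. The distribution $\mu$ is \emph{alias-free} for a class of spectra if the class contains no pair of aliases.
\end{defn}

We consider the classes
\[
\cC\subset\cR\subset\cL^q\subset\cL^1\subset\cM,\qquad 1<q\le\infty .
\]
Here $\cM$ consists of all spectra and $\cL^q$ of those with a density in $L^1(\R)\cap L^q(\R)$. The class $\cR$ consists of the spectra for which $|t|^k\gamma_F(t)$ is bounded for every $k\ge0$. These have bounded and infinitely differentiable densities. Finally, $\cC$ consists of the rational spectral densities, that is, the spectra of finite-variance CARMA processes (see \citealp{Brockwell}).

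For $z=u+iv\in\HH$, the function
\begin{equation}\label{eq:gz}
\gamma_z(t):=\Re e^{iz|t|}=e^{-v|t|}\cos(ut)
\end{equation}
is an autocovariance function with the rational spectral density
\[
f_z(x)=\frac{v}{2\pi}\left(\frac1{(x-u)^2+v^2}+\frac1{(x+u)^2+v^2}\right).
\]
Its sampled autocovariances are
\begin{equation}\label{eq:rz}
\E\gamma_z(\tau_n)=\Re\big(\varphi(z)^n\big),\qquad n\ge0 .
\end{equation}

\begin{rem}\label{rem:ibp}
Let $c$ be a real, even and continuous function whose restriction to $[0,\infty)$ is twice continuously differentiable, with $c$, $c'$ and $c''$ integrable. Two integrations by parts and Fourier inversion give $c(t)=\int e^{itx}h(x)\,dx$, where $h$ is real and even and $|h(x)|\le C/(1+x^2)$.
\end{rem}

\subsection{Properties of the characteristic function}

The function $\varphi$ is continuous on $\HH\cup\R$, and it is holomorphic and non-constant in $\HH$. Moreover, $\varphi(-\bar z)=\overline{\varphi(z)}$, and $|\varphi(z)|\le\varphi(i\Im z)\to0$ as $\Im z\to\infty$. The two conditions of \citet{SS} are
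\begin{itemize}
\item[(I)] $\varphi$ is one-to-one on $\R$,
\item[(U)] $\varphi$ is one-to-one in $\HH$.
\end{itemize}
We do not assume that $\mu$ has a density, because either condition implies it.

\begin{prop}\label{prop:basic}
Condition {\rm(I)} implies {\rm(U)}. If {\rm(U)} holds, then $\mu$ has a density and the sets $\varphi(\HH)$ and $\varphi(\R)$ are disjoint.
\end{prop}

\begin{proof}
The first statement is Lemma~\ref{lem:IU}. Under (U), the integral of $|\varphi'|^2$ over $\HH$ is the area of $\varphi(\HH)$, which is at most $\pi$. Hence $x\mapsto\varphi'(x+iy)$ is square-integrable for some $y>0$. This function is the Fourier transform of the finite measure $ite^{-yt}\mu(dt)$, so $\mu$ has a density. If $\varphi(x)=\varphi(z)$ with $x\in\R$ and $z\in\HH$, then the open mapping theorem shows that the values taken in $\HH$ near $x$ are also taken near $z$. This contradicts (U).
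\end{proof}

\section{Recovery of the spectrum}\label{sec:main}

We first recall why (U) is necessary for each of our classes. Suppose that $\varphi(z_1)=\varphi(z_2)$ for different $z_1,z_2\in\HH$. Since $\varphi$ is an open map, we can move both points so that the common value is not real. Then $z_2\ne-\bar z_1$, and Eqs.~\eqref{eq:gz} and \eqref{eq:rz} show that
\begin{equation}\label{eq:carmaalias}
f_{z_1}\text{ and }f_{z_2}\text{ are aliases.}
\end{equation}

This argument gives no spectral densities when the two points lie on the real line. If the only coincidence is of the form $\varphi(x)=\varphi(-x)$, it does not even give different spectral measures. Our approach is to join the two points by a semicircle. Its image under $\varphi$ is a closed loop, and the value of a polynomial at a point inside the loop is an average of its values on the loop. Thus one density $f_{z_0}$ turns out to be an alias of a mixture of the densities $f_z$ along the semicircle.

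The mixture involves arbitrarily weak damping and may be irregular. To regularise it we use the tail condition
\begin{equation}\label{eq:tail}
\int_0^\infty\PP(\log T>u)^{1/2}\,du<\infty .
\end{equation}
By Markov's inequality, it holds whenever $\E(\log^+T)^s<\infty$ for some $s>2$. We can now state the criterion, which is proved in Appendix~\ref{app}.

\begin{thm}\label{thm:main}
Let $\mu$ be any probability distribution on $(0,\infty)$.
\begin{itemize}
\item[(a)] The following statements are equivalent:
\begin{itemize}
\item[(i)] $\varphi$ is one-to-one on $\R$;
\item[(ii)] $\mu$ is alias-free for $\cM$;
\item[(iii)] $\mu$ is alias-free for $\cL^1$.
\end{itemize}
\item[(b)] Suppose that \eqref{eq:tail} holds. If $\varphi$ is not one-to-one on $\R$, then the Ornstein--Uhlenbeck spectrum, with autocovariance function $e^{-|t|}$, has an alias in $\cR$. Consequently, {\rm(I)} is necessary and sufficient for $\mu$ to be alias-free for any given class between $\cR$ and $\cM$.
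\end{itemize}
\end{thm}

\begin{rem}
\begin{itemize}
\item[(i)] Every distribution with a finite mean satisfies \eqref{eq:tail}. Hence part (b), applied to $\cL^2$, covers the setting of \citet{SS}. For spacings with a density, the implication from (i) to (ii) is essentially their sufficiency theorem.
\item[(ii)] Under (I), the recovery is continuous: if $r_{F_j}(n)\to r_F(n)$ for every $n\ge0$, then $F_j\to F$ weakly. Indeed, the total masses $r_{F_j}(0)$ are bounded, and the proof shows that Eq.~\eqref{eq:r}, with $\varphi(\infty)=0$, determines a measure on the compact space $\R\cup\{\infty\}$. So $F$ is the only possible limit point.
\end{itemize}
\end{rem}

For CARMA spectra, the weaker of the two conditions is the right one.

\begin{cor}\label{cor:carma}
The distribution $\mu$ is alias-free for $\cC$ if and only if {\rm(U)} holds.
\end{cor}

\begin{proof}
Necessity is \eqref{eq:carmaalias}. Assume (U), and let $c$ be the difference of two CARMA autocovariance functions with $\E c(\tau_n)=0$ for all $n\ge0$. On $[0,\infty)$, the function $c$ is an exponentially decaying exponential polynomial. For small $\delta>0$, Remark~\ref{rem:ibp} therefore gives $e^{\delta|t|}c(t)=\int e^{itx}h(x)\,dx$ with a real, even and integrable $h$.

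The distribution $\mu_\delta(dt)=e^{-\delta t}\mu(dt)/\varphi(i\delta)$ has the characteristic function $\varphi(\cdot+i\delta)/\varphi(i\delta)$, which satisfies (I). Moreover,
\[
\int e^{\delta t}c(t)\,\mu_\delta^{*n}(dt)=\varphi(i\delta)^{-n}\,\E c(\tau_n)=0,\qquad n\ge0 .
\]
Theorem~\ref{thm:main}(a), applied to $\mu_\delta$ and the densities $h^+$ and $h^-$, yields $h=0$.
\end{proof}

The next example evaluates the criterion for a large family and shows that (I) and (U) differ.

\begin{example}[Self-decomposable spacings]
Let
\[
\varphi(z)=\exp\left(\int_0^\infty(e^{izt}-1)\frac{k(t)}t\,dt\right),\qquad k(t)=\lambda((t,\infty)),
\]
where $\lambda\neq0$ is a measure on $(0,\infty)$ such that $\int_0^\infty\min(1,1/t)k(t)\,dt<\infty$. These are the non-degenerate self-decomposable distributions on the half-line without drift (see \citealp[Section~15]{Sato}). Put
\[
\Cin(x)=\int_0^x\frac{1-\cos u}{u}\,du,\qquad \Si(x)=\int_0^x\frac{\sin u}{u}\,du .
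\]
For $x>0$ we have $\varphi(x)=e^{-U(x)+iV(x)}$ with
\[
U(x)=\int\Cin(xs)\,\lambda(ds),\qquad V(x)=\int\Si(xs)\,\lambda(ds).
\]
Since $U$ is strictly increasing, the only possible coincidences are $\varphi(x)=\varphi(-x)$. The function $V$ is continuous and positive, and $V(0+)=0$. Hence (I) holds if and only if
\[
V(x)<\pi\qquad\text{for all }x>0 .
\]
Let $\kappa=k(0+)\in(0,\infty]$. Then $V(x)\le\kappa\Si(\pi)$, and $V(x)\to\kappa\pi/2$ as $x\to\infty$. So (I) always holds if
\[
\kappa<\kappa^*:=\pi/\Si(\pi)\approx1.696,
\]
and it never holds if $\kappa>2$. Both bounds are sharp. For the gamma distribution with shape $\kappa$ we have $V(x)=\kappa\arctan x$, and (I) holds exactly for $\kappa\le2$. For the generalised Dickman distribution, given by $k=\kappa\mathbf 1_{(0,1)}$, we have $V(x)=\kappa\Si(x)$, and (I) holds exactly for $\kappa<\kappa^*$.

Now take the Dickman distribution with $\kappa=\kappa^*$. It has moments of all orders, and it has a bounded density because $\varphi(x)=O(|x|^{-\kappa^*})$. It violates (I), since $\varphi(\pi)=\varphi(-\pi)$. It satisfies (U), by Proposition~\ref{prop:basic} and Hurwitz's theorem as $\kappa\uparrow\kappa^*$. Thus neither theorem of \citet{SS} applies. By Corollary~\ref{cor:carma} this scheme separates all CARMA spectra, but by Theorem~\ref{thm:main}(b) it confuses the Ornstein--Uhlenbeck spectrum with another smooth spectrum.
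\end{example}

\section{The effect of heavy-tailed spacings}\label{sec:heavy}

Part (a) of Theorem~\ref{thm:main} needs no tail condition, so one might expect the same of part (b). We show that this is false, and that two is the critical order of the logarithmic moment.

\begin{thm}\label{thm:heavy}
For every $s\in(0,2)$ there is a distribution $\mu$ on $(0,\infty)$, with a bounded continuous density and $\E(\log^+T)^s<\infty$, that violates {\rm(I)} and is alias-free for $\cL^q$ for every $q>1$.
\end{thm}

The curve $\varphi(\R)$ will have two very thin spikes whose tips touch. Fix $p$ with $\max(s,1)<p<2$, and fix $\beta\in(0,\pi/4)$ such that
\begin{equation}\label{eq:beta}
p\pi/2<\pi-2\beta .
\end{equation}
Let $\rho$ be the probability measure on $(0,1]$ with $\rho((0,a])=(1+\log(1/a))^{-p-1}$, and put $\ell(t)=\int e^{-at}\rho(da)$. Splitting this integral at $a=t^{-1/2}$ gives
\begin{equation}\label{eq:ell}
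\ell(t)=O\big((\log t)^{-p-1}\big),\qquad t\to\infty .
\end{equation}
The shape of a spike is described by the continuous function
\[
\Lambda(x)=\int_0^\infty(1-e^{-ixt})\frac{\ell(t)}t\,dt=\int\log(1+ix/a)\,\rho(da),\qquad x\in\R .
\]
It satisfies $\Lambda(0)=0$ and $|\Im\Lambda|\le\pi/2$. For $x\neq0$ it is smooth, with $\Lambda'(x)=\int(x+ia)(x^2+a^2)^{-1}\rho(da)$. Hence
\begin{equation}\label{eq:Lprime}
|\Lambda'(x)|\le1/|x|,\qquad x\,\Re\Lambda'(x)>0,\qquad\Im\Lambda'(x)>0 .
\end{equation}
For $0<|x|\le1$ we have
\begin{equation}\label{eq:Llower}
\Re\Lambda(x)\ge\int_{(0,|x|]}\log\frac{|x|}a\,\rho(da)=\int_0^{|x|}\rho((0,a])\frac{da}a=\frac1p\Big(1+\log\frac1{|x|}\Big)^{-p},
\end{equation}
whereas $|\Im\Lambda(x)|\le\frac\pi2\rho((0,|x|^{1/2}])+|x|^{1/2}$. Therefore
\begin{equation}\label{eq:Larg}
\arg\Lambda(x)\to0\quad\text{and}\quad x/\Lambda(x)\to0\qquad\text{as }x\to0 .
\end{equation}

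For $\eps>0$ define the positive function
\[
k(t)=(3+5t)e^{-t}+\eps\,\ell(t)\big(1-\cos(2t+\beta)\big),\qquad t>0,
\]
and let
\[
\Psi(x)=U(x)+iV(x)=\int_0^\infty(1-e^{-ixt})\frac{k(t)}t\,dt .
\]
Then $\Psi=\Psi_0+\eps(\Lambda+\Psi_1)$, where
\begin{align*}
\Psi_0(x)&=U_0(x)+iV_0(x)=3\log(1+ix)+\frac{5ix}{1+ix},\\
\Psi_1(x)&=-\tfrac12e^{i\beta}\big(\Lambda(x-2)-\Lambda(-2)\big)-\tfrac12e^{-i\beta}\big(\Lambda(x+2)-\Lambda(2)\big).
\end{align*}
In particular, for $|\xi|\le1$,
\begin{equation}\label{eq:local}
\Psi(2+\xi)-\Psi(2)=\Psi_0(2+\xi)-\Psi_0(2)+\eps\Big(\psi(\xi)-\tfrac12e^{i\beta}\Lambda(\xi)\Big),
\end{equation}
where $\psi$ is smooth, does not depend on $\eps$, and satisfies $\psi(0)=0$.

\begin{prop}\label{prop:curve}
For all sufficiently small $\eps$,
\begin{itemize}
\item[(i)] $0<V(x)<V(2)$ for every $x\in(0,\infty)\setminus\{2\}$, and
\item[(ii)] $\Psi$ is one-to-one on $[0,\infty)$.
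\end{itemize}
\end{prop}

\begin{proof}
For $x\ge0$,
\[
U_0'(x)\ge\frac{3x}{1+x^2},\qquad V_0(x)\ge3\arctan x,\qquad V_0'(x)=\frac{8-2x^2}{(1+x^2)^2}.
\]
So $V_0$ increases strictly on $[0,2]$ and decreases strictly on $[2,\infty)$. By \eqref{eq:Larg}, and since $V_0'(2)=0$, there is a $\delta\in(0,1)$, independent of $\eps$, such that
\begin{align}
\Im\big(\psi(\xi)-\tfrac12e^{i\beta}\Lambda(\xi)\big)&<0,\qquad 0<|\xi|\le\delta,\label{eq:d1}\\
U_0'(x)\sin\beta-V_0'(x)\cos\beta&>0,\qquad |x-2|\le\delta .\label{eq:d2}
\end{align}
The function $\Psi_1$ is smooth away from $\pm2$, with even real part and odd imaginary part. By \eqref{eq:Lprime}, we have $\Psi_1'(x)=O(1/x)$ and $\Psi_1(x)=-\Lambda(x)\cos\beta+O(1)$ as $x\to\infty$. Hence there is a constant $C$ such that, for $x\ge0$,
\begin{equation}\label{eq:pert}
|\Im\Psi_1(x)|\le C\arctan x,\qquad\text{and}\qquad|\Re\Psi_1'(x)|\le\frac{Cx}{1+x^2}\quad\text{if }|x-2|\ge\delta/2 .
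\end{equation}

(i) Since $\Im\Lambda>0$ on $(0,\infty)$, the first bound in \eqref{eq:pert} gives $V>0$ there for small $\eps$. For $0<|x-2|\le\delta$, the inequality $V(x)<V(2)$ follows from \eqref{eq:local} and \eqref{eq:d1}. For the remaining $x>0$ it holds for small $\eps$, because $V\to V_0$ uniformly as $\eps\downarrow0$.

(ii) For small $\eps$ the following three statements hold. First, $U$ is strictly increasing on $[0,2-\delta/2]$ and on $[2+\delta/2,\infty)$, by \eqref{eq:Lprime} and \eqref{eq:pert}. Secondly,
\[
U\sin\beta-V\cos\beta=-\Im(e^{-i\beta}\Psi)
\]
is strictly increasing on $[2-\delta,2+\delta]$. Indeed, the smooth terms in \eqref{eq:local} contribute a strictly increasing function by \eqref{eq:d2}, and the last term contributes the increasing function $\frac\eps2\Im\Lambda(\xi)$. Thirdly,
\[
U(2-\delta)<U(x)<U(2+\delta),\qquad|x-2|\le\delta/2,
\]
because $U\to U_0$ locally uniformly.

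Let $0\le x<x'$. If both points lie in one of the three intervals of monotonicity, then $\Psi(x)\ne\Psi(x')$. Otherwise, either $x<2-\delta$ and $x'>2-\delta/2$, or $x<2+\delta/2$ and $x'>2+\delta$. In the first case $U(x)<U(2-\delta)<U(x')$, and in the second $U(x)<U(2+\delta)<U(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Fix $\eps$ so small that Proposition~\ref{prop:curve} applies and $V(2)<3\pi$. This is possible since $V_0(2)=3\arctan2+2<3\pi$. Put $\theta=\pi/V(2)$, and let $\mu$ be the infinitely divisible distribution on the half-line with L\'evy density $\theta k(t)/t$ and no drift. Then
\[
\varphi(x)=e^{-\theta U(x)+i\theta V(x)},\qquad x\in\R .
\]
Since $U\ge U_0$ and $3\theta>1$, the function $\varphi$ is integrable, so $\mu$ has a bounded continuous density. By \eqref{eq:ell} and $s<p$, the L\'evy measure integrates $(\log t)^s$ over $(1,\infty)$. The same then holds for $\mu$ (\citealp[Theorem~25.3 and Proposition~25.4]{Sato}).

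\emph{Step 1: the curve.} By Proposition~\ref{prop:curve}, the only coincidence of values of $\varphi$ on $\R$ is
\[
\varphi(2)=\varphi(-2)=:w_0<0,
\]
and $\varphi(x)$ is real only for $x=0,\pm2$. In particular, (I) fails. The sets
\[
\Gamma_1=\varphi([-2,2]),\qquad\Gamma_2=\varphi(\{x\in\R:|x|\ge2\})\cup\{0\}
\]
are Jordan curves that meet only at $w_0$. The argument $\theta V$ runs from $-\pi$ to $\pi$ along $\Gamma_1$. Hence $0$ lies inside $\Gamma_1$, and so does the connected set $\Gamma_2\setminus\{w_0\}$.

Let $\Omega_1$ be the exterior of $\Gamma_1$ and $\Omega_2$ the interior of $\Gamma_2$. The compact set $K=\C\setminus(\Omega_1\cup\Omega_2)$ has the boundary $\Gamma=\Gamma_1\cup\Gamma_2$. Clearly $(-\infty,w_0)\subset\Omega_1$. The domain $\Omega_2$ is bounded and symmetric about the real axis, and its boundary meets that axis only at $w_0$ and $0$. Hence $(w_0,0)\subset\Omega_2$.

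Eqs.~\eqref{eq:Larg} and \eqref{eq:local} give
\begin{equation}\label{eq:tip}
\varphi(2+\xi)-w_0\sim\tfrac12\eps\theta\,|w_0|\,e^{i(\pi-\beta)}|\Lambda(\xi)|,\qquad\xi\to0 .
\end{equation}
Thus $\Gamma$ approaches $w_0$ only along the two directions $\pm(\pi-\beta)$. For $\eta>0$ put
\[
\Sigma=\{w_0+b:0<|b|<\eta,\ |\arg b|<\pi-2\beta\},\qquad\Sigma'=(w_0-\eta,w_0).
\]
If $\eta$ is small, there is a $c_0>0$ such that
\begin{equation}\label{eq:nontan}
|w-a|\ge c_0|w-w_0|,\qquad w\in\Gamma,\quad a\in\Sigma\cup\Sigma' .
\end{equation}
Indeed, for $0<|w-w_0|\le2\eta$ the angle between $w-w_0$ and $a-w_0$ is at least $\beta/2$, and for $|w-w_0|>2\eta$ the triangle inequality applies. The connected set $\Sigma$ avoids $\Gamma$ and meets $(w_0,0)$, so $\Sigma\subset\Omega_2$.

\emph{Step 2: negative moments.} Let $h$ be the difference of two densities in $\cL^q$ with the same sampled autocovariances. We may assume $1<q<\infty$. Let $m$ be the image of $h(x)\,dx$ under $\varphi$. This is a real measure on $\Gamma$ with no mass at $w_0$, and $\int w^n\,m(dw)=0$ for all $n\ge0$. We have to show that $m=0$, because $\varphi$ is one-to-one on $\R\setminus\{-2\}$.

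By \eqref{eq:Llower} and \eqref{eq:tip},
\[
|\varphi(\pm2+\xi)-w_0|^{-1}\le C\big(1+\log(1/|\xi|)\big)^p,\qquad0<|\xi|\le1,
\]
and $|\varphi-w_0|^{-1}$ is bounded on the rest of $\R$. For $\alpha\ge1$,
\[
\int_0^1\big(1+\log(1/\xi)\big)^\alpha d\xi\le e\int_0^\infty u^\alpha e^{-u}\,du\le e\,\alpha^\alpha .
\]
H\"older's inequality, with $\alpha=pnq/(q-1)$, therefore yields a constant $C_1$ such that
\begin{equation}\label{eq:moments}
\int|w-w_0|^{-n}\,|m|(dw)\le(C_1n^p)^n,\qquad n\ge1 .
\end{equation}

\emph{Step 3: the Cauchy transform.} Put
\[
G(a)=\int\frac{m(dw)}{w-a},\qquad\Pi(a)=\int\log|w-a|\,m(dw),\qquad a\notin\Gamma .
\]
Expansion in powers of $1/a$ shows that both functions vanish for large $|a|$, and hence on $\Omega_1$. Let $m_j=\int(w-w_0)^{-j}\,m(dw)$. For $a=w_0+b\in\Sigma\cup\Sigma'$ and $n\ge1$, the finite geometric series, \eqref{eq:nontan} and \eqref{eq:moments} give
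\[
\Big|bG(a)-\sum_{j=1}^{n-1}m_jb^j\Big|=\Big|\int\frac{b^n\,m(dw)}{(w-w_0)^{n-1}(w-a)}\Big|\le c_0^{-1}\big(C_1n^p|b|\big)^n .
\]
Since $G=0$ on $\Sigma'$, letting $b\to0$ there shows that all $m_j$ vanish. For small $|b|$ we can now choose $n=\lfloor(eC_1|b|)^{-1/p}\rfloor$ and obtain
\[
|bG(w_0+b)|\le C_2\exp\big(-c_2|b|^{-1/p}\big),\qquad w_0+b\in\Sigma,
\]
with constants $c_2,C_2>0$.

By \eqref{eq:beta}, the map $\zeta\mapsto w_0+\zeta^{-p}$ sends a half-plane $\{\Re\zeta\ge\zeta_0\}$ with large $\zeta_0>0$ into $\Sigma$. On this half-plane, $\zeta^{-p}G(w_0+\zeta^{-p})$ is holomorphic and bounded in modulus by $C_2e^{-c_2|\zeta|}$. For a non-zero bounded holomorphic function on a half-plane, the logarithm of the boundary modulus is integrable against the Poisson kernel (\citealp[Section~II.4]{Garnett}). Hence our function vanishes identically, and $G=0$ on $\Omega_2$.

\emph{Step 4: conclusion.} The function $\Pi$ is real and $2\,\partial\Pi/\partial a=-G$, so $\Pi$ is constant on $\Omega_2$. By \eqref{eq:nontan}, \eqref{eq:moments} and dominated convergence, $\Pi(a)$ has the same limit as $a\to w_0$ along the real axis from either side. The constant is therefore zero. Thus $\Pi$ vanishes outside $K$, and Lemma~\ref{lem:WL} gives $m=0$.
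\end{proof}

\begin{rem}
By Theorem~\ref{thm:main}(a), the distribution just constructed does have aliases in $\cL^1$. The proof shows that the difference of two such densities lies in no space $L^q(\R)$ with $q>1$. We do not obtain a general criterion for $\cL^q$, $q>1$, when \eqref{eq:tail} fails. In particular, we do not decide whether $\E(\log^+T)^2<\infty$ is enough for Theorem~\ref{thm:main}(b).
\end{rem}

\appendix

\section{Proof of Theorem~\ref{thm:main} and supporting lemmas}\label{app}

The three lemmas used below are stated after the proof and do not depend on it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Assume (I). Then $\varphi$ has no real zero, since $\varphi(x)=0$ would imply $\varphi(-x)=0$. By Proposition~\ref{prop:basic} and the Riemann--Lebesgue lemma, $\varphi(x)\to0$ as $|x|\to\infty$. With $\varphi(\infty)=0$, the function $\varphi$ is therefore a homeomorphism of $\R\cup\{\infty\}$ onto a Jordan curve $\Gamma$.

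Let $F_1$ and $F_2$ be finite measures on $\R\cup\{\infty\}$ with $r_{F_1}=r_{F_2}$. The image $m$ of $F_1-F_2$ under $\varphi$ is a real measure on $\Gamma$ with $\int w^n\,m(dw)=0$ for all $n\ge0$. The expansion
\[
\log|w-a|=\log|a|-\Re\sum_{n=1}^\infty\frac{(w/a)^n}{n}
\]
shows that $\int\log|w-a|\,m(dw)$ vanishes for $|a|>1$. Being harmonic, it vanishes on the whole exterior of $\Gamma$. Lemma~\ref{lem:WL}, applied to the closed interior of $\Gamma$, gives $m=0$ and hence $F_1=F_2$. So (i) implies (ii), and clearly (ii) implies (iii).

Now suppose that (I) fails. If (U) fails as well, then \eqref{eq:carmaalias} provides aliases in $\cL^1$. So assume (U), and let $x_1<x_2$ satisfy $\varphi(x_1)=\varphi(x_2)=:w_0$. Let $A\subset\HH$ be the open semicircle with endpoints $x_1$ and $x_2$, and let $A^*=\{-\bar z:z\in A\}$. By (U) and Proposition~\ref{prop:basic}, the set $\varphi(A)\cup\{w_0\}$ is a Jordan curve. Denote its interior by $\Omega$.

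The open set $\varphi(\HH)$ meets $\partial\Omega$, so $\{z\in\HH:\varphi(z)\in\Omega\}$ is open and non-empty. Choose a point $z_0$ in this set with $\Re z_0\ne0$ and $z_0\notin A\cup A^*$. Let $\chi$ be a conformal map of the unit disc onto $\Omega$ with $\chi(0)=\varphi(z_0)$. By Carath\'eodory's theorem it extends to a homeomorphism of the closures. Hence the relation
\[
\varphi(Z(\zeta))=\chi(\zeta),\qquad Z(\zeta)\in A,
\]
defines $Z(\zeta)$ at all points of the unit circle but one. Let $\sigma$ be normalised arc length on that circle. If $g$ is bounded and holomorphic in the disc and $g(0)=1$, the mean value property gives
\[
\int\varphi(Z)^ng\,d\sigma=\int\chi^ng\,d\sigma=\varphi(z_0)^n,\qquad n\ge0 .
\]
Let $\nu$ be the image of the complex measure $g\,d\sigma$ under $Z$, and put
\begin{equation}\label{eq:c}
c(t)=\Re\int_Ae^{iz|t|}\,\nu(dz)-\gamma_{z_0}(t).
\end{equation}
By Fubini's theorem and Lemma~\ref{lem:nonzero}, respectively,
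\begin{equation}\label{eq:cprop}
\E c(\tau_n)=0\quad\text{for all }n\ge0,\qquad\text{and}\qquad c\not\equiv0 .
\end{equation}
For $g=1$, the measure $\nu$ is a probability measure. Then \eqref{eq:cprop} says that the integrable densities $f_{z_0}$ and $\int f_z\,\nu(dz)$ are aliases. So (iii) implies (i).

(b) Suppose that \eqref{eq:tail} holds and (I) fails. It is enough to find a real even function $c$ that satisfies \eqref{eq:cprop} and such that $c$, $c'$ and $c''$ are continuous on $[0,\infty)$ and decay faster than every power. Indeed, let $h$ be as in Remark~\ref{rem:ibp}. For small $\eps>0$, the function
\[
\frac1{\pi(1+x^2)}+\eps h(x)
\]
is non-negative. It is then a spectral density in $\cR$ with autocovariance function $e^{-|t|}+\eps c(t)$, and it is the required alias.

If (U) fails, take $c=\gamma_{z_1}-\gamma_{z_2}$ with $z_1,z_2$ as in \eqref{eq:carmaalias}. If (U) holds, we use \eqref{eq:c} with an outer function $g$ that suppresses the ends of the semicircle.

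A point $z\in A$ with $\Im z\le e^{-u}$ lies within distance $2e^{-u}$ of $x_1$ or $x_2$. For $u\ge0$ it therefore satisfies
\[
|\varphi(z)-w_0|\le2\,\E\min(1,e^{-u}T)\le2e^{-u/2}+2\,\PP(\log T>u/2).
\]
The image of $\sigma$ under $\chi$ is the harmonic measure of $\Omega$ at $\varphi(z_0)$. Beurling's estimate for simply connected domains (\citealp[Section~III.9]{GM}) states that the harmonic measure at $a$ of the part of the boundary within distance $r$ of a boundary point $w_0$ is at most $C(r/|a-w_0|)^{1/2}$. With $L=\log^+(1/\Im Z)$ we obtain
\[
\sigma(L>u)\le C'\Big(e^{-u/4}+\PP(\log T>u/2)^{1/2}\Big),\qquad u\ge0 .
\]
By \eqref{eq:tail}, the function $L$ is $\sigma$-integrable. By de la Vall\'ee Poussin's theorem there is an increasing function $\Phi\ge0$ such that $\Phi(u)/u\to\infty$ as $u\to\infty$ and $\Phi(L)$ is still integrable. The outer function
\[
g_0(\zeta)=\exp\left(-\int\frac{\zeta'+\zeta}{\zeta'-\zeta}\,\Phi(L(\zeta'))\,\sigma(d\zeta')\right),\qquad|\zeta|<1,
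\]
is bounded and has boundary modulus $e^{-\Phi(L)}$ almost everywhere. Take $g=g_0/g_0(0)$. Then, for every integer $j\ge0$,
\[
\int_A(\Im z)^{-j}\,|\nu|(dz)\le\frac1{g_0(0)}\int e^{jL-\Phi(L)}\,d\sigma<\infty .
\]
The set $A$ is bounded, and $t^j|e^{izt}|\le j!\,(\Im z)^{-j}$ for $t\ge0$. Hence the function in \eqref{eq:c} is smooth on $[0,\infty)$, and all its derivatives decay faster than every power.
\end{proof}

The first lemma is the dual form of a classical approximation theorem.

\begin{lem}\label{lem:WL}
Let $K\subset\C$ be a compact set whose complement has finitely many components. If $m$ is a finite real measure on $\partial K$ and $\int\log|w-a|\,m(dw)=0$ for every $a\notin K$, then $m=0$.
\end{lem}

\begin{proof}
Let $u$ be harmonic near $K$. After multiplication by a cut-off function that equals one near $K$, we may assume that $u$ is smooth with compact support. Then $u$ is the logarithmic potential of $\Delta u/(2\pi)$, which is supported outside $K$. Fubini's theorem gives $\int u\,dm=0$. By the Walsh--Lebesgue theorem (\citealp{Walsh}; \citealp[Section~II.3]{Gamelin}), every continuous real function on $\partial K$ is a uniform limit of functions harmonic near $K$. Hence $m=0$.
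\end{proof}

\begin{lem}\label{lem:nonzero}
Let $A\subset\HH$ be an open semicircle with real endpoints, and let $A^*=\{-\bar z:z\in A\}$. Let $\nu$ be a finite complex measure on $A$, and let $z_0\in\HH\setminus(A\cup A^*)$ with $\Re z_0\ne0$. Then the function $c$ in \eqref{eq:c} does not vanish identically.
\end{lem}

\begin{proof}
Let $\nu^*$ be the image of $\bar\nu$ under $z\mapsto-\bar z$. For $\Im\zeta<0$,
\[
-2i\int_0^\infty e^{-i\zeta t}c(t)\,dt=\int\frac{(\nu+\nu^*)(dz)}{z-\zeta}-\frac1{z_0-\zeta}-\frac1{-\bar z_0-\zeta}.
\]
The closures of $A$ and $A^*$ are arcs that either coincide or have at most one point in common. The complement of their union in $\C$ is therefore connected. The right-hand side is meromorphic on this complement and has a pole at $z_0$. So it cannot vanish throughout the lower half-plane.
\end{proof}

If $\varphi$ is known to vanish at infinity, the last lemma is a standard consequence of the argument principle. For a general $\mu$ we have to choose the contour with some care.

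\begin{lem}\label{lem:IU}
Condition {\rm(I)} implies {\rm(U)}.
\end{lem}

\begin{proof}
By (I), we have $\varphi(x)\ne\varphi(-x)=\overline{\varphi(x)}$ for $x>0$. Hence $\Im\varphi$ has a strict constant sign on $(0,\infty)$, and $\varphi$ has no real zero. As $R\to\infty$, it follows that
\[
\frac1R\int_0^R|\Im\varphi(x)|\,dx=\E\,\frac{1-\cos(RT)}{RT}\to0 .
\]
On the other hand, $R^{-1}\int_0^R\Im\varphi(x)\sin(tx)\,dx\to\mu(\{t\})/2$ for every $t>0$. So $\mu$ has no atoms.

The measures $e^{-yt}\mu(dt)$, $y\ge0$, form a totally bounded set in total variation. By Wiener's theorem, the squared modulus of the Fourier transform of each of them has mean value zero. Applying this to a finite net, we find for every $\eps>0$ arbitrarily large $R$ such that
\begin{equation}\label{eq:lines}
\sup_{y\ge0}|\varphi(\pm R+iy)|<\eps .
\end{equation}

Fix $M>0$ and $0<\eps<\min_{[-M,M]}|\varphi|$, and let $D=\{w:|w|\le\eps\}$. By \eqref{eq:lines} there is a rectangle $Q=(-R,R)\times(0,S)$ with $R,S>M$ such that $|\varphi|<\eps$ on its two vertical sides and on its top. For $w\notin\varphi(\partial Q)$, let $N(w)$ be the number of solutions of $\varphi(z)=w$ in $Q$, counted with multiplicity. It equals the winding number of $\varphi(\partial Q)$ about $w$. We claim that $\varphi([-M,M])$ has a neighbourhood $W$ such that
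\begin{equation}\label{eq:N}
N(w)\le1,\qquad w\in W\setminus\varphi(\partial Q).
\end{equation}

Let $R'\in(M,R)$ be the first positive point at which $|\varphi|=\eps$. The arc $\varphi([-R',R'])$ and the chord of $D$ joining its endpoints form a Jordan curve $J$. As cycles, $\varphi(\partial Q)=J+J'$, where $J'$ is contained in
\[
D\cup\varphi\big([-R,-R']\cup[R',R]\big).
\]
By (I), the cycle $J'$ avoids the connected unbounded set $\varphi([-M,M])\cup[1,\infty)$. Its winding number therefore vanishes near that set. This proves \eqref{eq:N}.

Next, $\varphi(\HH)$ and $\varphi(\R)$ are disjoint. Suppose that $\varphi(z_0)=\varphi(x_0)$ with $z_0\in\HH$ and $x_0\in\R$, and take $M>|z_0|+|x_0|$. The image of a small open half-disc in $\HH$ centred at $x_0$ is an open subset of $W\setminus D$. Each of its points is taken a second time near $z_0$. A simple arc has no interior points, so one of these values lies outside $\varphi(\partial Q)$. This contradicts \eqref{eq:N}.

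Finally, suppose that $\varphi(z_1)=\varphi(z_2)$ for different $z_1,z_2\in\HH$. Since $\varphi$ is open, we may assume that this value is not zero. Join $z_1$ to the origin by a path that lies in $\HH$ except for its endpoint and avoids the zeros of $\varphi$. Take $M>|z_1|+|z_2|$, and choose $\eps$ smaller than the minimum of $|\varphi|$ on the path as well. Apart from its endpoint $\varphi(0)=1$, the image of the path avoids $\varphi(\partial Q)$, so $N$ is constant along it. But $N\ge2$ at its start, and $N\le1$ near its end by \eqref{eq:N}. This contradiction proves (U).
\end{proof}

\end{document}
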